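\documentclass[11pt,reqno]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\nabla\cdot}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intQT}{\iint_{Q_T}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{\bf\Large The dimension-independent critical exponent\\ of a doubly degenerate nutrient taxis system}
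\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We study how strong the response of bacteria to a nutrient must be to cause blow-up in the system
\begin{align*}
\begin{cases}
u_t=\di(uv\nabla u)-\chi\di(u^\alpha v\nabla v)+\ell uv,\\
v_t=\Delta v-uv,
\end{cases}
\end{align*}
with no-flux conditions in a bounded domain of $\R^N$. The published theory consists of existence results for $\alpha\le2$ in dimensions $N\le5$, and reaches the modelling value $\alpha=2$ only for $N\le3$. We show that $\alpha=2$ is exactly the dimension-independent critical exponent.
\begin{itemize}
\item In convex domains of every dimension, solutions are global and uniformly bounded if $1\le\alpha<2$, and also if $\alpha=2$ and $\chi\|v_0\|_{L^\infty}\le\frac3{14}$. The size of $u_0$ is arbitrary.
\item If $N\ge3$ and $\alpha>\frac{2N}{N-2}$, there are smooth positive data, arbitrarily small in $L^\alpha\times C^2$, whose classical solution blows up in finite time. Thus every $\alpha>2$ admits blow-up in all sufficiently high dimensions.
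\end{itemize}
Boundedness follows from a one-sided estimate for $\Delta\sqrt v$. The singular solutions are built around flat self-similar profiles of a scalar conservation law.

\medskip
\noindent\textbf{Keywords}: Doubly degenerate nutrient taxis system, Critical exponent, Global boundedness, Finite-time blow-up.
\end{abstract}

\section{Introduction}

\subsection{Problem formulation and history}

Colonies of \emph{Bacillus subtilis} on nutrient-poor agar form branched patterns which survive the depletion of food. Kawasaki et al.\ \cite{Kaw} reproduced them with a motility proportional to both the bacterial density $u$ and the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added the chemotactic flux $\chi u^2v\nabla v$, which Plaza \cite{Pla} later derived from a velocity-jump process. With a general response exponent $\alpha$, the model is
\begin{align}\label{Main}
\begin{cases}
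u_t=\di(uv\nabla u)-\chi\di(u^\alpha v\nabla v)+\ell uv&\text{in }\Omega\times(0,\infty),\\
v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
\pa_\nu u=\pa_\nu v=0&\text{on }\Gamma\times(0,\infty),\\
(u,v)(\cdot,0)=(u_0,v_0)&\text{in }\Omega.
\end{cases}
\end{align}
Here $\chi>0$, $\ell\ge0$, and $\Omega\subset\R^N$ is a bounded domain with smooth boundary $\Gamma$.

\medskip
For $\alpha=2$ and $N=1$, global solutions were constructed by Winkler \cite{W21}. In the plane he treated $\alpha=2$ under a smallness condition, and $\alpha<2$ without one \cite{W22,W24}. Zhang and Li \cite{ZL} then removed that condition. For $N=3$, the ranges $\frac76<\alpha<\frac{13}9$ and $\frac32<\alpha<\frac{19}{12}$ were covered in \cite{Li} and \cite{DHW}. Tran and Yang \cite{TY} reached all of $0\le\alpha<2$, with bounds on finite time intervals. Le \cite{Le} proved time-uniform bounds for $N\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac N4$, a range which is empty from $N=6$ on. For $\alpha=2$, Winkler \cite{W26b} proved uniqueness of locally bounded weak solutions. He also obtained bounded solutions for $N\le3$ when $\intO v_0$ is small in terms of the other norms of the data.

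\medskip
These results do not say where global solvability ends. Tran and Yang \cite[Section 2]{TY} ask for an optimal condition $\alpha-(m-1)<f(N)$ when the first equation is replaced by
\begin{align}\label{Gen}
u_t=\di(u^{m-1}v\nabla u)-\chi\di(u^\alpha v\nabla v)+\ell uv,
\end{align}
and the optimal range of $\alpha$ is also left open in \cite{Le}. To our knowledge, no blow-up result for \eqref{Main} has been published. A dimension-independent critical exponent is known for a different, parabolic-elliptic, nutrient taxis problem with a boundary supply of nutrient \cite{W26a}.

\subsection{Main goal and challenges}

We determine the exponents $\alpha$ for which \eqref{Main} has a boundedness theory in all dimensions. There are three obstacles.
\begin{itemize}
\item \textbf{A Sobolev inequality with an unknown weight}: Diffusion only controls $\intO v|\nabla f|^2$, where $f$ is a power of $u$. This says little if $v$ has small islands surrounded by regions where it almost vanishes. The known integral estimates for $\nabla v$ deteriorate as $N$ grows.
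\item \textbf{Criticality of $\alpha=2$}: Diffusion and taxis then have the same homogeneity in $u$. Absorbing one into the other in an $L^p$ estimate costs a smallness condition depending on $p$, and hence on $N$.
\item \textbf{Consumption opposes aggregation}: Bacteria flatten the nutrient peak which attracts them. A singularity has to form before either this feedback or the diffusion, which grows with $u$, can act.
\end{itemize}

\subsection{Main results}

\begin{assumption}\label{Ass}
The function $u_0\in W^{1,\infty}(\Omega)$ is nonnegative and not identically zero. The function $v_0\in W^{2,\infty}(\Omega)$ is positive on $\overline\Omega$, with $\pa_\nu v_0=0$ on $\Gamma$.
\end{assumption}

\begin{theorem}\label{T1}
Let $N\ge1$, let $\Omega$ be convex, and let Assumption \ref{Ass} hold. Suppose that
\begin{align}\label{Hyp}
1\le\alpha<2,\qquad\text{or}\qquad\alpha=2\ \text{ and }\ \chi\|v_0\|_{L^\infty(\Omega)}\le\tfrac3{14}.
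\end{align}
Then \eqref{Main} has a continuous global weak solution in the sense of Definition \ref{Def}, and there are $C,c>0$ such that
\begin{align*}
\|u(t)\|_{L^\infty(\Omega)}\le C,\qquad\|v(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-ct}\qquad\text{for all }t>0.
\end{align*}
Moreover, $u(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ as $t\to\infty$. If $u_0>0$ on $\overline\Omega$, the solution is classical.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge3$, $m\ge2$, $x_0\in\Omega$ and
\begin{align*}
\alpha>\frac{mN}{N-2}.
\end{align*}
Consider \eqref{Main} with \eqref{Gen} as its first equation, so that $m=2$ gives \eqref{Main} itself. For each $\eta>0$ there are positive $u_0,v_0\in C^\infty(\overline\Omega)$, constant near $\Gamma$, such that
$$\|u_0\|_{L^\alpha(\Omega)}+\|v_0\|_{C^2(\overline\Omega)}<\eta$$
and the classical solution blows up at a finite time $T$. More precisely, for some $\sigma,c,C>0$,
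\begin{align}\label{Rate}
c\le\big(T-t+|x-x_0|^{1/\sigma}\big)^{\frac1{\alpha-1}}\,u(x,t)\le C\qquad\text{in }\Omega\times[0,T),
\end{align}
while $v$ stays bounded in $C^2(\overline\Omega)$ and bounded away from zero.
\end{theorem}

Since $\frac{2N}{N-2}\to2$ as $N\to\infty$, the two theorems match.

\begin{corollary}\label{Cor}
For $\alpha\ge1$, the following statement is true if and only if $\alpha\le2$. In every dimension and every smoothly bounded convex domain, all positive data satisfying Assumption \ref{Ass} and $\chi\|v_0\|_{L^\infty(\Omega)}\le\frac3{14}$ give a global bounded classical solution of \eqref{Main}.
\end{corollary}

For $m=2$ and bounded solutions, the optimal function in the question of \cite{TY} therefore satisfies
\begin{align*}
1\le f(N)\le1+\frac4{N-2}\quad(N\ge3),\qquad\text{so that}\qquad\lim_{N\to\infty}f(N)=1.
\end{align*}
Two questions are not settled here. We do not decide the range $2<\alpha\le\frac{2N}{N-2}$ in a fixed dimension, and we do not know whether the bound on $v_0$ at $\alpha=2$ can be dropped in all dimensions.

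\begin{definition}\label{Def}
A global weak solution of \eqref{Main} is a pair of nonnegative functions such that $u$, $v$, $\nabla v$ are locally bounded and $\nabla u^2$ is locally square integrable in $\overline\Omega\times[0,\infty)$, and such that for all $\varphi\in C_0^\infty(\overline\Omega\times[0,\infty))$,
\begin{gather*}
-\iint_{Q_\infty}u\varphi_t-\intO u_0\varphi(0)=\iint_{Q_\infty}\Big(-\frac v2\nabla u^2\cdot\nabla\varphi+\chi u^\alpha v\nabla v\cdot\nabla\varphi+\ell uv\varphi\Big),\\
\iint_{Q_\infty}v\varphi_t+\intO v_0\varphi(0)=\iint_{Q_\infty}(\nabla v\cdot\nabla\varphi+uv\varphi).
\end{gather*}
\end{definition}

\noindent{\bf Organisation}: Section \ref{S2} explains the ideas. Section \ref{S3} contains the regularised system and basic estimates. Theorem \ref{T1} is proved in Section \ref{S4}. Theorem \ref{T2} is proved in Section \ref{S5}, which can be read independently and has its own notation.

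\medskip
\noindent{\bf Notations}: We write $Q_T=\Omega\times(0,T)$, $s_+=\max\{s,0\}$ and $\bar v=\|v_0\|_{L^\infty(\Omega)}$. The positive constants $C$ and $c$ may change from line to line, and $f\simeq g$ means $cf\le g\le Cf$.

\section{New structures and key ideas}\label{S2}

\textbf{A pointwise structure}: For $b\ge0$, let
\begin{align}\label{P}
P:=-\Delta v+\Big(\frac1{2v}+b\Big)|\nabla v|^2=-2\sqrt v\,\Delta\sqrt v+b|\nabla v|^2.
\end{align}
Consumption produces the term $\di(v\nabla u)$ in the equation for $P$. The doubly degenerate diffusion produces the same term in the equation for $\log u$. When $\chi=\ell=b=0$, eliminating it gives
\begin{align}\label{Formal}
(\pa_t-\Delta+u)P+v|D^2\log v|^2+\frac vu|\nabla u|^2=\pa_t\log u.
\end{align}
Without the terms in $u$, this is the identity behind the entropy formulas of Perelman \cite{Per} and Ni \cite{Ni}. The integrals of $\log u$ and $|\nabla v|^2/v$ are familiar tools for \eqref{Main}, see \cite{W21,W22,TY}. The new step is to keep the term $\Delta v$, which disappears on integration, and to use \eqref{Formal} pointwise. It shows that $P_+$ is essentially smaller than any power of $\sup u$, in every dimension.

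\medskip
\textbf{The case $\alpha\le2$}: An upper bound for $P$ says that $\sqrt v$ is almost subharmonic, so it rules out small islands. Quantitatively, it gives Hardy and Sobolev inequalities with weight $v$. At $\alpha=2$ we remove the taxis term from the $L^p$ estimate by the classical substitution $w=ue^{-\chi v}$. The price is a multiple of $\intO u^{p+1}v$. Where $v$ is not small, this is absorbed by the Sobolev inequality and the mass bound. Where $v$ is small, it is cancelled by consumption, through a weight which increases steeply in $v$. Weighted functionals of this general kind appear in \cite{Tao,TY}. The bound on $v_0$ is used only in the pointwise inequality for $P$, which is why it does not depend on $N$.

\medskip
\textbf{The case $\alpha>\frac{mN}{N-2}$}: Near a nondegenerate maximum of a frozen nutrient, taxis alone gives $U_t=\lambda\di(U^\alpha x)$. Concentration in such scalar equations with a prescribed drift is known \cite{CDT,Tos}. A very flat peak of height $U$ blows up within time $U^{1-\alpha}$, and its width is almost $U^{-\alpha/N}$. In that time, diffusion acts over the distance $U^{(m-\alpha)/2}$. Consumption changes $v$ by $U^{2-\alpha}$, whereas $v$ varies by $U^{-2\alpha/N}$ across the peak. Both effects are negligible when $\alpha-m>2\alpha/N$.

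Flat peaks are unstable. We control the perturbation by weighted energy estimates up to finitely many Taylor coefficients, which are then selected by Brouwer's theorem. This general strategy follows the work on perturbed Burgers equations in \cite{CGM,OP}.

\section{Regularised system and a priori estimates}\label{S3}

The hypotheses of Theorem \ref{T1} are in force in this section and the next.

\subsection{Regularised system}

As in \cite{W22,TY}, we regularise \eqref{Main} by replacing $u_0$ with $u_0+\eps$, where $\eps\in(0,1)$. If $u_0>0$ on $\overline\Omega$, we also allow $\eps=0$.

\begin{lemma}\label{L:Loc}
The regularised problem has a unique maximal positive solution $(u_\eps,v_\eps)$. It is smooth in $\overline\Omega\times(0,T_{\max,\eps})$ and belongs to $C([0,T_{\max,\eps});W^{1,q}(\Omega)\times W^{2,q}(\Omega))$ for all $q<\infty$. If $T_{\max,\eps}<\infty$, then $u_\eps$ is unbounded.
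\end{lemma}

\begin{proof}
This is the usual consequence of Amann's theory \cite{Ama}, cf.\ \cite[Lemma 3.1]{TY}, and the dimension plays no role. Continuity of $v_\eps$ in $W^{2,q}$ follows from the variation-of-constants formula. Suppose that $u_\eps$ is bounded on a finite interval. Then so are $1/v_\eps$ and $\nabla v_\eps$, and $u_\eps$ is H\"older continuous by \cite{PV}. Schauder theory bounds $\Delta v_\eps$ away from $t=0$. Since $\alpha\ge1$, comparison then bounds $u_\eps$ from below. The system is thus uniformly parabolic, and the solution extends.
\end{proof}

Until Subsection \ref{S44} we omit the index $\eps$. We fix $T<T_{\max,\eps}$ and put
\begin{align*}
K:=\max\big\{2\|u_0\|_{L^\infty(\Omega)}+2,\ \|u\|_{L^\infty(Q_T)}\big\},\qquad\theta:=\frac2{\max\{N,3\}}.
\end{align*}
Then $H^1(\Omega)\subset L^{2/(1-\theta)}(\Omega)$. Constants may depend on the data and on integrability exponents, but \emph{never on $\eps$, $T$ or $K$}. Our aim is to prove $K\le C$.

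\subsection{Technical lemmas}

We use two classical results. The first is maximal regularity \cite{Lam}: if $Z_t=\Delta Z+F$ with zero initial and Neumann data, and $1<q<\infty$, then
\begin{align}\label{MR}
\|\Delta Z\|_{L^q(Q_t)}\le C_q\|F\|_{L^q(Q_t)},\qquad\text{with $C_q$ independent of $t$}.
\end{align}
The second is Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}. Let $A\ge0$ be nonincreasing, and let $A(k')\le M(k'-k)^{-r}A(k)^{1+s}$ for $k'>k\ge k_0$, where $r,s>0$. Then $A(k_0+d)=0$ for $d^r=C_{r,s}MA(k_0)^s$.

The next lemma turns an upper bound for $P$ into a Hardy inequality.

\begin{lemma}\label{L:Hardy}
Let $P$ be given by \eqref{P}, and let $\zeta\ge0$ be nondecreasing and locally Lipschitz. Then for all $f\in H^1(\Omega)$,
\begin{align*}
\intO\frac{\zeta(v)}v|\nabla v|^2f^2\le16\intO\zeta(v)v|\nabla f|^2+4\intO\zeta(v)P_+f^2.
\end{align*}
\end{lemma}

\begin{proof}
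Integrating by parts and using $\zeta'\ge0$ and $b\ge0$, we get
\begin{align*}
\intO\zeta Pf^2\ge\intO\frac\zeta{2v}|\nabla v|^2f^2+2\intO\zeta f\nabla f\cdot\nabla v\ge\intO\frac\zeta{4v}|\nabla v|^2f^2-4\intO\zeta v|\nabla f|^2.
\end{align*}
This is the claim.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{L:Basic}
On $(0,T)$ we have $v\le\bar v$ and
\begin{gather}
\intO u_0\le\intO u\le C,\qquad\intQT\big(uv+|\nabla v|^2\big)\le C,\label{B1}\\
\|v(t)\|_{L^\infty(\Omega)}\le Ce^{-ct/K},\qquad\|\nabla v(t)\|_{L^\infty(\Omega)}\le CKe^{-ct/K}.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
The bound $v\le\bar v$ is the maximum principle. Integrating both equations, and using
$$\frac12\frac d{dt}\intO v^2=-\intO\big(|\nabla v|^2+uv^2\big),$$
gives \eqref{B1}. If $\langle v\rangle$ is the mean of $v$, then $\langle v\rangle^2\intO u\le2\intO uv^2+2K\intO(v-\langle v\rangle)^2$. By Poincar\'e's inequality, $\intO v^2\le CK\intO(|\nabla v|^2+uv^2)$. Hence $\|v(t)\|_{L^2(\Omega)}\le Ce^{-ct/K}$. The smoothing estimates for the Neumann heat semigroup on the interval $((t-1)_+,t)$ now give \eqref{B2}.
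\end{proof}

The following estimate is due to Winkler \cite{W22a,W24}. We include its short proof.

\begin{lemma}\label{L:xi}
For $q\ge2$, the field $\xi:=\nabla\log v$ satisfies $\intQT v|\xi|^{q+2}\le CK^{q/2}$.
\end{lemma}

\begin{proof}
From $\xi_t=\Delta\xi+2(\xi\cdot\nabla)\xi-\nabla u$ we obtain
$$(\pa_t-\Delta)(v|\xi|^q)\le-qv|\xi|^{q-2}|D\xi|^2-qv|\xi|^{q-2}\xi\cdot\nabla u.$$
Convexity gives $\pa_\nu|\nabla v|^2\le0$ on $\Gamma$. Integrating by parts, we get
\begin{align*}
\frac d{dt}\intO v|\xi|^q+q\intO v|\xi|^{q-2}|D\xi|^2\le C\intO uv\big(|\xi|^q+|\xi|^{q-2}|D\xi|\big).
\end{align*}
Also $\intO v|\xi|^{q+2}=-\intO v\,\di(|\xi|^q\xi)$, so that $\intO v|\xi|^{q+2}\le C\intO v|\xi|^{q-2}|D\xi|^2$ by the Cauchy--Schwarz inequality. Young's inequality now yields
$$\frac d{dt}\intO v|\xi|^q+c\intO v|\xi|^{q+2}\le C\intO u^{\frac{q+2}2}v\le CK^{\frac q2}\intO uv,$$
and we conclude by \eqref{B1}.
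\end{proof}

\section{Subcritical and critical chemotactic effect}\label{S4}

\subsection{A one-sided estimate for $\Delta\sqrt v$}

We fix $b>0$ and $k_*\ge1$ such that
\begin{align}\label{Choice}
\frac s4\big(\alpha\chi r^{\alpha-2}-2b\big)^2+\chi r^{\alpha-2}\Big(\frac32+bs\Big)-b\le0\qquad\text{for }r\ge k_*,\ 0\le s\le\bar v.
\end{align}
If $\alpha=2$, we take $b=3\chi$ and $k_*=1$. The left-hand side is then $7\chi^2s-\frac32\chi$, which is nonpositive by \eqref{Hyp}. If $\alpha<2$, we take $b=1/(2\bar v)$ and $k_*$ large, since the left-hand side tends uniformly to $sb^2-b\le-b/2$ as $r\to\infty$.

Let $P$ be given by \eqref{P} with this $b$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(r)=1/\max\{r,k_*\}$, and put
$$\cQ:=v|D^2\log v|^2+2b|D^2v|^2.$$
Since $vD^2\log v=D^2v-\nabla v\otimes\nabla v/v$ and $v\le\bar v$, we have $\cQ\ge c(|D^2v|^2+|\nabla v|^4/v^2)$. In particular,
\begin{align}\label{Q}
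\cQ\ge c\big(P^2+|\Delta v|^2+|\nabla v|^4\big).
\end{align}

\begin{lemma}\label{L:Point}
There are bounded functions $g_1\in C^{1,1}([0,\infty))$ and $g_2\in C^{0,1}([0,\infty))$, depending only on $\alpha,\chi,b,k_*$, and a coefficient $0\le a\le CK$, such that a.e.\ in $Q_T$,
\begin{align}\label{Point}
\begin{aligned}
(\pa_t-\Delta+a)P+\cQ\le{}&\pa_t\Phi(u)+\Delta\big(vg_1(u)\big)+\di\big((vg_2(u)-g_1(u))\nabla v\big)\\
&+C\big(|\Delta v|+|\nabla v|^2\big).
\end{aligned}
\end{align}
Moreover, $\pa_\nu P\le0$ on $\Gamma$.
\end{lemma}

\begin{proof}
The equation for $v$ gives
\begin{align*}
(\pa_t-\Delta)(-\Delta v)&=\di(v\nabla u)+\nabla u\cdot\nabla v+u\Delta v,\\
(\pa_t-\Delta)\frac{|\nabla v|^2}{2v}&=-v|D^2\log v|^2-\nabla u\cdot\nabla v-u\frac{|\nabla v|^2}{2v},\\
(\pa_t-\Delta)|\nabla v|^2&=-2|D^2v|^2-2v\nabla u\cdot\nabla v-2u|\nabla v|^2.
\end{align*}
Therefore
\begin{align}\label{P1}
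(\pa_t-\Delta+u)P+\cQ=\di(v\nabla u)-2bv\nabla u\cdot\nabla v-bu|\nabla v|^2.
\end{align}
Let $g_1(r)=\int_0^r(1-s/k_*)_+\,ds$, so that $r\Phi'(r)=1-g_1'(r)$. We multiply the equation for $u$ by $\Phi'(u)$, and use $\ell\ge0$ and $\di(v\nabla v)=-vP+(\frac32+bv)|\nabla v|^2$. This gives
\begin{align*}
\di(v\nabla u)\le{}&\pa_t\Phi(u)+\di(v\nabla g_1(u))-\mathbf 1_{\{u>k_*\}}\frac vu|\nabla u|^2\\
&+\chi\Phi'(u)\Big[\alpha u^{\alpha-1}v\nabla u\cdot\nabla v-u^\alpha vP+u^\alpha\big(\tfrac32+bv\big)|\nabla v|^2\Big].
\end{align*}
Set $a=u+\chi\Phi'(u)u^\alpha v$, which lies in $[0,CK]$. Inserting the last inequality into \eqref{P1}, we find
$$(\pa_t-\Delta+a)P+\cQ\le\pa_t\Phi(u)+\di(v\nabla g_1(u))+\mathcal B,$$
where
\begin{align*}
\mathcal B={}&-\mathbf 1_{\{u>k_*\}}\frac vu|\nabla u|^2+\big(\alpha\chi\Phi'(u)u^{\alpha-1}-2b\big)v\nabla u\cdot\nabla v\\
&+\Big(\chi\Phi'(u)u^\alpha\big(\tfrac32+bv\big)-bu\Big)|\nabla v|^2.
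\end{align*}
On $\{u>k_*\}$, Young's inequality bounds $\mathcal B$ by $u|\nabla v|^2$ times the left-hand side of \eqref{Choice} at $(r,s)=(u,v)$. Hence $\mathcal B\le0$ there. With
$$g_2(r)=\int_0^{\min\{r,k_*\}}\big(\alpha\chi s^{\alpha-1}/k_*-2b\big)\,ds,$$
it follows that $\mathcal B\le v\nabla g_2(u)\cdot\nabla v+C|\nabla v|^2$ a.e.\ in $Q_T$. Now \eqref{Point} follows from
$$\di(v\nabla g_1)+v\nabla g_2\cdot\nabla v=\Delta(vg_1)+\di\big((vg_2-g_1)\nabla v\big)-g_2\big(v\Delta v+|\nabla v|^2\big).$$
On $\Gamma$ we have $\pa_\nu\Delta v=\pa_\nu(v_t+uv)=0$, and $\pa_\nu|\nabla v|^2\le0$ by convexity. Thus $\pa_\nu P\le0$.
\end{proof}

The point of the next lemma is that the power of $K$ in \eqref{Pq} does not depend on $q$.

\begin{lemma}\label{L:Pq}
For all $q\ge4$ and $t\le T$,
\begin{align}\label{Pq}
\iint_{Q_t}P_+^{q+1}\le C_qK^2(1+t).
\end{align}
Consequently, $\cR(t):=\intO v\,(P-K^{\theta/4})_+$ satisfies $\int_0^T\cR\le C_jK^{-j}$ for every $j>0$.
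\end{lemma}

\begin{proof}
Let $Z$ solve $Z_t=\Delta Z+\Phi(u)+vg_1(u)$ with zero initial and Neumann data, and put $V=\Phi(u)+\Delta Z$. The source lies in $C([0,T];W^{1,q}(\Omega))$, has locally bounded second derivatives for $t>0$, and has zero normal derivative. Hence $V\in C([0,T];L^q(\Omega))$ is a strong solution, for $t>0$, of
$$(\pa_t-\Delta)V=\pa_t\Phi(u)+\Delta(vg_1(u)),\qquad\pa_\nu V=0,\qquad V(0)=\Phi(u_0+\eps).$$
Since $0\le\Phi(u)\le C\log K$, the estimate \eqref{MR} gives
\begin{align}\label{V}
\iint_{Q_t}|V|^{q+1}\le Ct(\log K)^{q+1}\le CtK.
\end{align}
Let $Y=(P-V)_+$. We subtract the equation for $V$ from \eqref{Point} and test with $Y^{q-1}$. The boundary term has a good sign, and
$$-aPY^{q-1}\le a(|V|-Y)Y^{q-1}\le CK|V|^q.$$
After absorbing the divergence term by $(q-1)\intO Y^{q-2}|\nabla Y|^2$, we obtain
\begin{align*}
\frac1q\frac d{dt}\intO Y^q+\intO\cQ Y^{q-1}\le CK\intO|V|^q+C\intO Y^{q-2}|\nabla v|^2+C\intO Y^{q-1}\big(|\Delta v|+|\nabla v|^2\big).
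\end{align*}
By \eqref{Q}, the last two terms are together at most $\frac12\intO\cQ Y^{q-1}+C\intO(Y^{q-1}+Y^{q-3})$. On $\{Y>0\}$ we also have $\cQ\ge cP^2\ge c(\frac12Y^2-V^2)$. Young's inequality therefore gives
$$\frac d{dt}\intO Y^q+c\intO Y^{q+1}\le CK\intO\big(1+|V|^{q+1}\big).$$
Since $Y(0)$ is bounded and $P_+\le Y+|V|$, this and \eqref{V} prove \eqref{Pq}.

Finally, $(P-K^{\theta/4})_+\le K^{-q\theta/4}P_+^{q+1}$. Summing over unit time intervals and using \eqref{B2}, we get
$$\int_0^T\cR\le CK^{2-q\theta/4}\sum_{i\ge0}(2+i)e^{-ci/K}\le CK^{4-q\theta/4},$$
and $q$ is arbitrary.
\end{proof}

\subsection{The integrability of $u^{p+1}v$}

The trivial bound for $\intQT u^{p+1}v$ is $CK^p$. We essentially halve the exponent.

\begin{lemma}\label{L:Lp}
For every $p\ge3$, we have $\intQT u^{p+1}v\le C_pK^{\frac p2+1}$.
\end{lemma}

\begin{proof}
Let $\kappa=\chi$ if $\alpha=2$, and $\kappa=0$ if $\alpha<2$. Put $w=ue^{-\kappa v}$, so that $cu\le w\le u$, and
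$$f=w^{\frac{p+1}2},\qquad D=\intO v|\nabla f|^2,\qquad I=\intO vf^2.$$
The flux can be written as
$$uv\nabla u-\chi u^\alpha v\nabla v=e^{2\kappa v}wv\nabla w-Sv\nabla v,$$
where $S=0$ if $\alpha=2$, and $S=\chi w^\alpha$ if $\alpha<2$.

Let $\Lambda=2p\kappa+1$, and let $\delta\in(0,1/\Lambda)$ be chosen below. Take a smooth function $\beta$ with
$$1\le\beta\le2,\qquad0\le\beta'\le\Lambda,\qquad\beta'=\Lambda\text{ on }[0,\delta/2],\qquad\beta'=0\text{ on }[\delta,\infty).$$
The energy $E=\intO u^pe^{-(p-1)\kappa v}\beta(v)$ satisfies
$$E'=p\intO w^{p-1}\beta(v)u_t+\intO w^p\mu(v)v_t=:E_1+E_2,\qquad\mu(v):=e^{\kappa v}\big(\beta'-(p-1)\kappa\beta\big).$$
Note that $\mu\ge1$ on $[0,\delta/2]$.

\medskip
\noindent\underline{Estimating $E_1$}: We have $p(p-1)w^{p-1}|\nabla w|^2\ge\frac32|\nabla f|^2$ because $p\ge3$. Integration by parts and Young's inequality give
\begin{align*}
E_1&=-p\intO\big[(p-1)\beta w^{p-2}\nabla w+\beta'w^{p-1}\nabla v\big]\cdot\big[e^{2\kappa v}wv\nabla w-Sv\nabla v\big]+p\ell\intO\beta w^{p-1}uv\\
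&\le-D+C_0\intO\big(\beta'^2f^2+S^2w^{p-3}\big)v|\nabla v|^2+C\intO w^pv,
\end{align*}
where $C_0$ is independent of $\delta$. In both cases $S^2w^{p-3}\le\delta^2f^2+C_\delta$. Lemma \ref{L:Hardy}, with $\zeta(v)=\Lambda^2\min\{v,\delta\}^2+\delta^2v^2$, shows that
$$\intO(\beta'^2+\delta^2)v|\nabla v|^2f^2\le16\delta^2(\Lambda^2+\bar v^2)D+C\intO v^2P_+f^2.$$
We fix $\delta$ so that $16C_0\delta^2(\Lambda^2+\bar v^2)\le\frac14$. Then
$$E_1\le-\tfrac34D+C\intO\big(v^2P_+f^2+|\nabla v|^2+w^pv\big).$$

\noindent\underline{Estimating $E_2$}: The equation for $v$ gives
$$E_2=-p\intO\mu w^{p-1}\nabla w\cdot\nabla v-\intO\mu'w^p|\nabla v|^2-\intO\mu e^{\kappa v}vf^2.$$
The first term is at most
$$\tfrac14D+C\intO w^{p-1}v|\xi|^2\le\tfrac14D+\tfrac12I+C\intO v|\xi|^{p+1}.$$
Since $\mu\ge1$ for $v\le\delta/2$, the last term is at most $-I+C\intO v^2f^2$. Altogether,
\begin{align}\label{E}
E'+\tfrac12(D+I)\le C\intO\Big(v^2(1+P_+)f^2+(1+w^p)|\nabla v|^2+w^pv+v|\xi|^{p+1}\Big).
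\end{align}

\noindent\underline{Absorption}: Put $\Pi=K^{\theta/4}$ and $X=D+\Pi I+K^{p+1}\cR$. Since $f^2\le K^{p+1}$, Lemma \ref{L:Hardy} with $\zeta(v)=v$ gives
$$\intO|\nabla v|^2f^2\le CX,\qquad\text{and hence}\qquad\|vf\|_{H^1(\Omega)}^2\le CX.$$
For $L\ge1$, the mass bound gives $|\{w>L\}|\le C/L$. We split $\Omega$ into $\{w>L\}$ and $\{w\le L\}$. Using the H\"older and Sobolev inequalities for the first estimate, we find
\begin{gather*}
\intO v^2f^2\le CL^{-\theta}X+CL^p\intO uv,\\
\intO w^p\big(|\nabla v|^2+v\big)\le CL^{-1}X+L^p\intO\big(|\nabla v|^2+uv\big).
\end{gather*}
Also $\intO v^2(1+P_+)f^2\le2\Pi\intO v^2f^2+CK^{p+1}\cR$. Thus the right-hand side of \eqref{E} is at most
$$C_1\Pi^2L^{-\theta}(D+I)+C\Pi L^p\intO\big(uv+|\nabla v|^2\big)+C\Pi K^{p+1}\cR+C\intO v|\xi|^{p+1}.$$
We choose $L=L_0K^{1/2}$ with $L_0\ge1$ and $C_1L_0^{-\theta}\le\frac14$, so that the first term is absorbed. Integrating in time and applying \eqref{B1}, Lemma \ref{L:Pq} and Lemma \ref{L:xi}, we get $\int_0^TI\le CK^{p/2+1}$.
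\end{proof}

\subsection{The uniform boundedness of $u$}

\begin{lemma}\label{L:Inf}
We have $K\le C$. In particular, $T_{\max,\eps}=\infty$.
\end{lemma}

\begin{proof}
For $k\ge K/2$, let $f=(u-k)_+$ and $A(k)=\intQT v\mathbf 1_{\{u>k\}}$. Then $f(\cdot,0)=0$, and $u\ge1$ where $f>0$. Testing the equation for $u$ with $f$, and using $u\le K$ and $|\nabla v|\le CK$, we obtain
$$\sup_{0<t<T}\intO f^2+\intQT v|\nabla f|^2\le CK^6A(k).$$
Together with \eqref{B2}, this implies
$$\int_0^T\|vf\|_{H^1(\Omega)}^2\le CK^9A(k),\qquad\intQT v^{\frac12}f^2\le CK^7A(k).$$
By the H\"older and Sobolev inequalities,
$$\intQT v^2f^{2+2\theta}\le C\Big(\sup_{0<t<T}\intO f^2\Big)^\theta\int_0^T\|vf\|^2_{H^1(\Omega)}\le CK^{15}A(k)^{1+\theta}.$$
Hence, for $k'>k$,
$$(k'-k)^{2+\frac{2\theta}3}A(k')\le\Big(\intQT v^2f^{2+2\theta}\Big)^{\frac13}\Big(\intQT v^{\frac12}f^2\Big)^{\frac23}\le CK^{10}A(k)^{1+\frac\theta3}.$$
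Stampacchia's lemma gives $u\le K/2+d$ in $Q_T$, where $d^{2+2\theta/3}=CK^{10}A(K/2)^{\theta/3}$. By Lemma \ref{L:Lp}, $A(K/2)\le CK^{-p/2}$. Choosing $p=60/\theta$, we obtain $d\le C$. The definition of $K$ now yields $K\le C$, and Lemma \ref{L:Loc} gives $T_{\max,\eps}=\infty$.
\end{proof}

\subsection{Global existence of a weak solution}\label{S44}

\begin{proof}[\underline{Proof of Theorem \ref{T1}}]
By Lemmas \ref{L:Basic} and \ref{L:Inf} and comparison, we have, uniformly in $\eps$ and $t$,
$$u_\eps\le C,\qquad v_\eps\ge e^{-Ct}\min v_0,\qquad\|v_\eps(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-ct}.$$
Testing the first equation with $u_\eps^2$ then gives $\iint_{Q_\infty}v_\eps|\nabla u_\eps^2|^2\le C$.

On each $\overline{Q_T}$, the functions $u_\eps$ are uniformly H\"older continuous by \cite{PV}, and the $v_\eps$ are bounded in $W^{2,1}_q(Q_T)$ for all $q<\infty$. Along a sequence $\eps\to0$, therefore, $(u_\eps,v_\eps,\nabla v_\eps)$ converges locally uniformly and $\nabla u_\eps^2$ converges weakly in each $L^2(Q_T)$. The limit satisfies Definition \ref{Def} and the bounds above. If $u_0>0$, we simply take $\eps=0$. Finally,
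$$\|u_t\|_{(H^1(\Omega))^*}\le Ce^{-ct/2}\big(1+\|\sqrt v\,\nabla u^2\|_{L^2(\Omega)}\big)$$
is integrable over $(0,\infty)$. So $u(t)$ converges in $(H^1(\Omega))^*$ and, being bounded, weakly-$*$ in $L^\infty(\Omega)$.
\end{proof}

\section{Supercritical chemotactic effect}\label{S5}

We now assume the hypotheses of Theorem \ref{T2}, with $x_0=0$. We shift time so that the solution starts at $t=-T$ and blows up at $t=0$, and we write $\tau=-t$. The number $T>0$ is chosen last, and no constant depends on it.

\subsection{Flat self-similar profiles}

The condition $\alpha>\frac{mN}{N-2}$ allows us to fix an even integer $k$ so large that
\begin{align}\label{Exp}
\sigma_0:=\frac\alpha{N(\alpha-1)},\quad\sigma:=\sigma_0+\frac1k\qquad\text{satisfy}\qquad2\omega:=1-2\sigma-\frac{m-1}{\alpha-1}>0.
\end{align}
We also put $\delta=\omega/2$ and $\gamma=2\sigma+\omega$. For $\tau\ge0$ and $(x,\tau)\ne(0,0)$, let $h=h(x,t)$ be the unique positive root of
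$$h=\tau+|x|^kh^{-k\sigma_0}.$$
It is the local time scale of the singularity. We further define
$$\rho:=h^\sigma,\qquad y:=\Big(\frac{|x|}\rho\Big)^k=1-\frac\tau h\in[0,1],\qquad\cT:=\pa_t-\frac{\sigma_0}h\,x\cdot\nabla.$$

\begin{lemma}\label{L:h}
The function $h$ is smooth, radial and radially nondecreasing, with $h\simeq\tau+|x|^{1/\sigma}$. For all $i\ge0$ we have $|\nabla^ih|\le C_ih\rho^{-i}$ and $|\nabla^ih_t|\le C_i\rho^{-i}$. Moreover,
\begin{align}\label{h}
\cT h=-1,\qquad-1\le h_t\le-\frac1{k\sigma},\qquad\cT y=\frac yh,\qquad y_t\ge\frac yh.
\end{align}
For every $\lambda>0$, the function $U:=(\lambda N(\alpha-1)h)^{-\frac1{\alpha-1}}$ solves $U_t=\lambda\di(U^\alpha x)$.
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem. The bounds follow from the homogeneity $h(s^\sigma x,st)=sh(x,t)$ and the compactness of $\{h=1\}$. Implicit differentiation gives
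$$h_t=-\frac1{1+k\sigma_0y},\qquad x\cdot\nabla h=\frac{kyh}{1+k\sigma_0y}.$$
Since $1+k\sigma_0=k\sigma$, this implies \eqref{h}. As $\lambda\alpha U^{\alpha-1}=\sigma_0/h$, the equation for $U$ is equivalent to $\cT h=-1$.
\end{proof}

Fix a positive function $v_*\in C^\infty(\overline\Omega)$, constant near $\Gamma$, such that $\|v_*\|_{C^2}<\eta/4$ and, for some $\lambda>0$,
\begin{align}\label{vstar}
\chi v_*\nabla v_*=-\lambda x\qquad\text{near the origin}.
\end{align}
A small multiple of a function equal to $\sqrt{1-|x|^2}$ near the origin will do. We use this $\lambda$ in $U$. Then
$$U^\alpha(x,t)\le U^\alpha(x,0)=C|x|^{-N\sigma_0/\sigma},$$
which is locally integrable. We can therefore fix $R>0$ so small that $\overline{B_{2R}}\subset\Omega$, that \eqref{vstar} holds in $B_{2R}$, that $\|U(\cdot,0)\|_{L^\alpha(B_{2R})}<\eta/8$, and that $h\le1$ in $B_{2R}\times[-T,0)$ for small $T$.

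We write $B=B_R$ and $d\mu=h^{-2\delta}\rho^{-N}dx$. The ball $B$ splits into a ball of radius $\simeq\tau^\sigma$ and dyadic annuli, and on each piece $\rho$ is comparable to the diameter. Rescaling each piece to unit size shows that the Sobolev and interpolation inequalities hold for the derivatives $\rho^i\nabla^i$ and the measures $h^{-s}\rho^{-N}dx$, uniformly in $t$. It also shows that
\begin{align}\label{Int}
\int_Bh^{3\delta-1}d\mu\le C\tau^{\delta-1}.
\end{align}
By \eqref{h} and an integration by parts, there is $C_1=C_1(N,\alpha,m,k)$ such that for all smooth $g\ge0$,
\begin{align}\label{Transport}
\frac d{dt}\int_Bg\,d\mu\le\int_B\Big(\cT g+C_1\frac gh\Big)d\mu+C\max_{\pa B}g.
\end{align}
The same inequality holds with $\pa_t$ in place of $\cT$.

\subsection{The perturbed system and the trapping regime}

In $B$ we describe a solution by $W=(\phi,\psi)$, where
\begin{align}\label{Ansatz}
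u=Ue^\phi,\qquad z:=\frac\chi2\big(v_*^2-v^2\big)=h^\gamma\psi.
\end{align}
Fix $\zeta_0\in(0,\frac12]$ so that $|\psi|\le\zeta_0$ implies $v\ge v_*/2$. We call a function $F(x,t,\zeta)$ \emph{admissible} if each derivative $\rho^i\nabla_x^i\pa_\zeta^lF$ is bounded for $x\in B$, small $\tau>0$ and $|\zeta|\le\zeta_0$. The variables $x,t$ are not displayed below.

\begin{lemma}\label{L:Eq}
There are admissible functions $a,b,F,G_1,G_2$, with $a\ge a_0>0$, such that
\begin{align}
h\cT\phi&=-h_t\phi+\mathcal N+h^{2\omega}a(W)\rho^2\Delta\phi+h^\omega b(\phi)\rho^2\Delta\psi+h^\omega F(W,\rho\nabla W),\label{phi}\\
h\psi_t&=-\gamma h_t\psi+h\Delta\psi+h^{1-2\sigma}G_1(\psi,\rho\nabla\psi)+h^\omega G_2(W),\label{psi}
\end{align}
where
$$\mathcal N=\sigma_0\big(e^{(\alpha-1)\phi}-1\big)x\cdot\nabla\phi-h_t\Big(\frac{e^{(\alpha-1)\phi}-1}{\alpha-1}-\phi\Big).$$
\end{lemma}

\begin{proof}
We have $-\chi v\nabla v=\lambda x+\nabla z$. Dividing \eqref{Gen} by $u$ and using Lemma \ref{L:h}, we find
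\begin{align*}
\phi_t={}&\big(e^{(\alpha-1)\phi}-1\big)\frac{U_t}U+e^{(\alpha-1)\phi}\frac{\sigma_0}hx\cdot\nabla\phi+u^{\alpha-1}\big(\Delta z+\alpha\nabla\log u\cdot\nabla z\big)\\
&+u^{m-1}\big(v\Delta\log u+mv|\nabla\log u|^2+\nabla v\cdot\nabla\log u\big)+\ell v.
\end{align*}
Here $hU_t/U=-h_t/(\alpha-1)$ and $h^\gamma=h^\omega\rho^2$. The product $hU^{\alpha-1}$ is constant, and by \eqref{Exp}, $hU^{m-1}$ is a constant multiple of $h^{2\omega}\rho^2$. The functions $x/\rho$, $\rho\nabla\log h$, $v^{\pm1}$, $\rho\nabla v$ and all nonnegative powers of $h$ are admissible. Multiplying by $h$, we obtain \eqref{phi}.

The equation for $v$ becomes
$$z_t=\Delta z+N\lambda+\frac{|\lambda x+\nabla z|^2}{\chi v^2}+\chi uv^2.$$
We multiply it by $h^{1-\gamma}$. Apart from $h\Delta\psi$, the terms containing spatial derivatives of $z$ form $h^{1-2\sigma}G_1$. The remaining ones form $h^\omega G_2$, because $1-\gamma-\frac1{\alpha-1}=\omega+\frac{m-2}{\alpha-1}\ge\omega$.
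\end{proof}

\noindent\textbf{Taylor coefficients.} Fix
\begin{align}\label{beta}
C_0:=C_1+2+2\gamma,\qquad\beta:=2C_0+2,\qquad\text{and an integer }j\ge k(\beta+1)/2.
\end{align}
Let $J(t)=(\tau^{i\sigma}\nabla^iW(0,t))_{0\le i<j}$. In the variables $x/\tau^\sigma$ and $-\log\tau$, the linear equations $h\cT\phi=-h_t\phi$ and $h\psi_t=-\gamma h_t\psi$ are autonomous transport equations. Their coefficients are smooth, and their vector fields vanish at the origin. They therefore induce a closed system $\tau J'=\mathcal AJ$ with a constant matrix $\mathcal A$.

Choose $\delta'\in(\delta,2\delta)$ so that $\mathcal A+\delta'$ has no eigenvalue on the imaginary axis. Let $\mathbb X_+$ and $\mathbb X_-$ be its unstable and stable subspaces. We equip them with inner products for which
\begin{align}\label{Hyperbolic}
\pm\langle(\mathcal A+\delta')Z,Z\rangle\ge c|Z|^2\qquad\text{for }Z\in\mathbb X_\pm,
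\end{align}
and we split $Z:=\tau^{-\delta'}J=Z_++Z_-$ accordingly.

\medskip
\noindent\textbf{Initial data.} Let $\vartheta\in C_0^\infty(B_2)$ satisfy $0\le\vartheta\le1$, with $\vartheta=1$ on $B_1$. For $Z^0$ in the closed unit ball of $\mathbb X_+$, let $\pi_{Z^0}$ be the $\R^2$-valued polynomial of degree less than $j$ whose derivatives at $0$ are given by $Z^0$. We set
\begin{gather*}
(\phi_0,\psi_0)(x)=T^{\delta'}(\vartheta\pi_{Z^0})(x/T^\sigma),\qquad v(\cdot,-T)=\big(v_*^2-2h^\gamma\psi_0/\chi\big)^{1/2},\\
u(\cdot,-T)=\Big(\vartheta(\cdot/R)U(\cdot,-T)+\big(1-\vartheta(\cdot/R)\big)\frac{\eta}{8|\Omega|^{1/\alpha}}\Big)e^{\phi_0}.
\end{gather*}
For small $T$ these data are smooth, positive and constant near $\Gamma$, and $Z(-T)=Z^0$. Since $\gamma>2\sigma$, they satisfy the smallness condition of Theorem \ref{T2}. By \cite{Ama} and parabolic regularity, they generate a maximal smooth positive solution. It depends continuously on $Z^0$ in every $C^i$ norm on compact subintervals of its interval of existence.

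\medskip
\noindent\textbf{Trapping.} Let $n\ge\max\{2N+3,\,j+N+1\}$ be an integer, to be fixed in Lemma \ref{L:Top}. For $i\ge0$ we write $\phi^{(i)}=\rho^i|\nabla^i\phi|$ and $\psi^{(i)}=\rho^i|\nabla^i\psi|$, using the Euclidean norm of the full tensor of derivatives. Put
$$H=\sum_{i\le n}(\phi^{(i)})^2+\sum_{i\le n+1}(\psi^{(i)})^2,\qquad\cE=\int_BH\,d\mu,\qquad\cD=\int_B\frac Hh\,d\mu.$$
By the Sobolev inequality, there is $e_0=e_0(n)\in(0,1)$ such that $\cE\le e_0$ implies
\begin{align}\label{Sup}
\sum_{i\le n-N}\big(\phi^{(i)}+\psi^{(i)}\big)\le\zeta_0h^\delta\qquad\text{in }B.
\end{align}
Let $\Lambda$ be a $T$-independent bound for $|\log u(\cdot,-T)|$ in $\Omega\setminus B_{R/4}$ and for $|\log U|$ in $B\setminus B_{R/4}$. We call the solution \emph{trapped} on $[-T,t_1]$, where $t_1<0$, if it exists there and satisfies
\begin{align}\label{Trap}
\cE\le e_0,\qquad|\log u|\le\Lambda+1\ \text{ in }\Omega\setminus B_{R/4},\qquad|Z_-|\le1,\qquad|Z_+|\le1.
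\end{align}

\subsection{Energy estimates for trapped solutions}

In this subsection the solution is trapped on $[-T,t_1]$ and $T$ is small. All constants are independent of $T$, $t_1$ and $Z^0$.

\begin{lemma}\label{L:Out}
In $(\overline\Omega\setminus B_{R/2})\times[-T,t_1]$, the function $1/v$ and all derivatives of $u$ and $v$ are bounded. Moreover, $|\log u|\le\Lambda+\frac12$ in $\Omega\setminus B_{R/4}$.
\end{lemma}

\begin{proof}
Outside $B_{R/4}$, the data are bounded in every $C^i$ norm and satisfy all compatibility conditions. We apply the local parabolic estimates of \cite{LSU,Lie}, which hold up to $\Gamma$ and up to the initial time, on a decreasing sequence of sets $\Omega\setminus B_r$ with $R/4<r<R/2$.

Since $v$ and $uv$ are bounded, $v$ and $\nabla v$ are H\"older continuous. In particular $v\ge c$ for small $T$. By \eqref{Trap}, $u$ then solves a uniformly parabolic equation in divergence form with bounded coefficients, and so it is H\"older continuous. Schauder estimates, applied alternately to the two equations, bound all derivatives.

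Thus $|\log u|\le\Lambda+CT$ outside $B_{R/2}$. In $B_{R/2}\setminus B_{R/4}$ we use $u=Ue^\phi$ and $|\phi|\le\frac12$.
\end{proof}

By this lemma, all boundary terms on $\pa B$ below are bounded by a constant, and hence by $C\tau^{\delta-1}$.

\begin{lemma}\label{L:Top}
If $n$ is large enough, then $H_n:=(\phi^{(n)})^2+(\psi^{(n+1)})^2$ satisfies
$$\frac d{dt}\int_BH_n\,d\mu\le-c_2\cD+C_2\int_B\frac{|W|^2}h\,d\mu+C\tau^{\delta-1}$$
for some $c_2,C_2>0$.
\end{lemma}

\begin{proof}
In this proof, $C_*$ denotes constants which are also \emph{independent of $n$}. Put
$$X=h^\omega\phi^{(n+1)},\qquad Y=h^{\frac12-\sigma}\psi^{(n+2)},\qquad L=\sum_{i<n}\phi^{(i)}+\sum_{i\le n}\psi^{(i)}.$$
Note that $h^{1/2-\sigma}\le h^\omega\le h^\delta$.

\medskip
\noindent\underline{Differentiating the equations}: We divide \eqref{phi} and \eqref{psi} by $h$, apply $\nabla^n$ and $\nabla^{n+1}$ respectively, and multiply by $h$ again. This gives
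\begin{align*}
h\cT\nabla^n\phi={}&(\mathcal C-h_t)\nabla^n\phi+\sigma_0\big(e^{(\alpha-1)\phi}-1\big)x\cdot\nabla\nabla^n\phi\\
&+h^{2\omega}a\rho^2\Delta\nabla^n\phi+h^\omega b\rho^2\Delta\nabla^n\psi+\rho^{-n}R_1,\\
h\pa_t\nabla^{n+1}\psi={}&-\gamma h_t\nabla^{n+1}\psi+h\Delta\nabla^{n+1}\psi+\rho^{-n-1}R_2.
\end{align*}
Here $\mathcal C$ is the leading part of the commutator of $\nabla^n$ with $\cT$. It is the sum, over the $n$ tensor indices, of the action of the matrix $\sigma_0(\mathrm{Id}-x\otimes\nabla h/h)$. This matrix is symmetric and at most $\sigma_0\,\mathrm{Id}$, because $h$ is radial and nondecreasing. Hence $\mathcal C\le n\sigma_0$.

In each product of derivatives of $W$ arising from the chain rule, all factors but one have order at most $(n+3)/2\le n-N$. These are bounded by \eqref{Sup}. The top derivative $\nabla^{n+1}\phi$ enters $\nabla^n[F(W,\rho\nabla W)]$ and $\nabla^{n+1}[G_2(W)]$ only through first derivatives of $F$ and $G_2$. Since $\mathcal N$ is at least quadratic, we obtain
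\begin{align*}
|R_1|+|R_2|\le C_*X+CL+Ch^\delta\big(X+Y+H^{1/2}\big)+Ch^\omega.
\end{align*}

\noindent\underline{Damping}: By \eqref{h}, we have $h\cT\rho=-\sigma\rho$ and $h\rho_t\le-\rho/k$. Therefore
\begin{align*}
\tfrac12h\cT(\phi^{(n)})^2&=-n\sigma(\phi^{(n)})^2+\rho^{2n}\nabla^n\phi\cdot h\cT\nabla^n\phi,\\
\tfrac12h\pa_t(\psi^{(n+1)})^2&\le-\tfrac nk(\psi^{(n+1)})^2+\rho^{2n+2}\nabla^{n+1}\psi\cdot h\pa_t\nabla^{n+1}\psi.
\end{align*}
As $\mathcal C\le n\sigma_0$ and $\sigma-\sigma_0=1/k$, both components are damped at the rate $n/k$.

\medskip
\noindent\underline{Terms with extra derivatives}: We integrate against $h^{-1}d\mu$, and integrate by parts once in the nonlinear transport term and in each of the three Laplacians. Up to boundary terms, the resulting integrands are at most, respectively,
$$Ch^\delta H,\qquad-a_0X^2+Ch^\omega XH^{1/2},\qquad C_*X\psi^{(n+1)}+Ch^\omega H,\qquad-Y^2+Ch^\omega YH^{1/2}.$$
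By Young's inequality, the terms $-a_0X^2-Y^2$ absorb every occurrence of $X$ and $Y$, at the cost of $C_*H_n+Ch^\delta H$. Using \eqref{Transport}, we arrive at
\begin{align*}
\frac12\frac d{dt}\int_BH_n\,d\mu\le\int_B\Big[\Big(C_*-\frac nk\Big)H_n+CL^2+Ch^\delta H+Ch^{2\omega}\Big]\frac{d\mu}h+C.
\end{align*}
We now fix $n\ge k(C_*+1)$. Since $h\ge\tau$, we have $\int_Bh^{\delta-1}H\,d\mu\le\tau^{\delta-1}\cE$. The term with $h^{2\omega}\le h^{3\delta}$ is covered by \eqref{Int}. Interpolating $L$ between $H_n^{1/2}$ and $|W|$ in $L^2(h^{-1}d\mu)$ completes the proof.
\end{proof}

\begin{lemma}\label{L:Low}
We have $\cE\le C(T^\delta+T^{2(\delta'-\delta)})$ on $[-T,t_1]$.
\end{lemma}

\begin{proof}
For $\eps\in(0,\frac12)$, let $\Theta=(\eps+y)^{-\beta}$, so that $2^{-\beta}\le\Theta\le\eps^{-\beta}$. By \eqref{h}, both $h\cT\Theta$ and $h\Theta_t$ are at most $-\beta\frac y{\eps+y}\Theta$. By Lemma \ref{L:Eq} and \eqref{Sup},
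$$|W|\le h^\delta,\qquad|h\cT\phi+h_t\phi|+|h\psi_t+\gamma h_t\psi|\le Ch^{2\delta}.$$
Hence \eqref{Transport}, \eqref{Int} and \eqref{beta} give
\begin{align*}
\frac d{dt}\int_B\Theta|W|^2d\mu&\le\int_B\Big(C_0-\frac{\beta y}{\eps+y}\Big)\Theta\frac{|W|^2}h\,d\mu+C_\eps\tau^{\delta-1}\\
&\le-2^{-\beta}\int_B\frac{|W|^2}h\,d\mu+(C_0+1)\eps^{-\beta}\int_{\{y\le\eps\}}\frac{|W|^2}h\,d\mu+C_\eps\tau^{\delta-1}.
\end{align*}
On $\{y\le\eps\}$ we have $h\le2\tau$ and $|x|\le\eps^{1/k}(2\tau)^\sigma$. The Sobolev inequality gives $\tau^{2j\sigma}|\nabla^jW|^2\le C\tau^{1+2\delta}\cD$ for $|x|\le(2\tau)^\sigma$. By Taylor's formula,
$$\int_{\{y\le\eps\}}\frac{|W|^2}h\,d\mu\le C\tau^{-1-2\delta}|J|^2+C\eps^{2j/k}\cD,$$
with $C$ independent of $\eps$. Here $2j/k\ge\beta+1$ by \eqref{beta}, and $|J|\le C\tau^{\delta'}$ by \eqref{Trap}.

Let $\widetilde\cE=\int_B(H_n+2^\beta C_2\Theta|W|^2)\,d\mu$. Adding Lemma \ref{L:Top}, we obtain
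$$\widetilde\cE'\le(C\eps-c_2)\cD+C_\eps\big(\tau^{\delta-1}+\tau^{2(\delta'-\delta)-1}\big).$$
We fix $\eps$ with $C\eps\le c_2$ and integrate in time. The claim follows, because $\widetilde\cE\simeq\cE$ by interpolation, and $\cE(-T)\le CT^{2(\delta'-\delta)}$ by the choice of the data.
\end{proof}

\subsection{Finite-time blow-up}

\begin{proof}[\underline{Proof of Theorem \ref{T2}}]
Consider a trapped solution. We differentiate \eqref{phi}--\eqref{psi} fewer than $j$ times at $x=0$. Since $j+1\le n-N$ and $\omega=2\delta$, the bound \eqref{Sup} gives $\tau J'=\mathcal AJ+O(\tau^{2\delta})$. That is,
$$\tau Z'=(\mathcal A+\delta')Z+O(T^{2\delta-\delta'}).$$
For small $T$, it follows from \eqref{Hyperbolic} that
\begin{align}\label{Cross}
\frac d{dt}|Z_-|^2<0\ \text{ when }|Z_-|=1,\qquad\frac d{dt}|Z_+|^2>0\ \text{ when }|Z_+|=1.
\end{align}
Recall that $Z_-(-T)=0$. By \eqref{Cross} and Lemmas \ref{L:Out} and \ref{L:Low}, we can fix $T$ so small that the first three inequalities in \eqref{Trap} hold strictly at $t=-T$, and remain strict as long as the solution is trapped.

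Let $t^*(Z^0)\in[-T,0]$ be the supremum of the times up to which the solution is trapped. Suppose that $t^*(Z^0)<0$. Up to that time, $u$ and $v$ are bounded in $C^2(\overline\Omega)$ and bounded away from zero, so the solution extends beyond it. Necessarily $|Z_+(t^*)|=1$, and by \eqref{Cross} the crossing is transversal.

If this happened for every $Z^0$, then transversality and continuous dependence would make $t^*$ continuous, with $t^*=-T$ when $|Z^0|=1$. The map $Z^0\mapsto Z_+(t^*(Z^0))$ would then be a retraction of the closed unit ball of $\mathbb X_+$ onto its boundary. This contradicts Brouwer's theorem.

Hence some solution is trapped on all of $[-T,0)$. It satisfies $u\simeq U$ in $B$ and $u\simeq1$ outside $B$. By Lemma \ref{L:h}, this is \eqref{Rate} after shifting time back. Finally, \eqref{Ansatz} and \eqref{Sup} give $v\ge v_*/2$ and $|\nabla^iz|\le Ch^{\gamma-i\sigma}\le C$ in $B$ for $i\le2$. Together with Lemma \ref{L:Out}, this proves the statements about $v$.
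\end{proof}

\end{document}
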